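\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Uniqueness for a quasilinear Hardy-H\'enon equation]{Uniqueness and classification of solutions to a quasilinear parabolic Hardy-H\'enon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The uniqueness question is settled for bounded non-negative weak solutions to
\[
\partial_t u=\Delta u^m+|x|^\sigma u^p,\qquad t>0,\ x\in\RN,
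\]
with $m>1$, $p>1$ and $\max\{-2,-N\}<\sigma<0$. If $p\ge p_G:=1-\sigma(m-1)/2$, the comparison principle holds in every dimension, including $N\in\{1,2\}$, where part of this range was open. If $p<p_G$, a solution is determined by its initial condition $u_0$ and the time at which it becomes positive at the origin, and the possible values of this time fill an interval $[0,\tau_*]$. In that range, uniqueness fails if and only if the mean value of $u_0$ over the ball $B(x,|x|^{(p_G-1)/(p-1)})$ is $O(|x|^{|\sigma|/(p-1)})$ as $x\to0$. Convergence to self-similarity is also proved, for all non-trivial bounded data when $p<p_G$ and for the compactly supported ones when $p=p_G$.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines when the Cauchy problem
\begin{subequations}\label{cp}
\begin{align}
\partial_t u&=\Delta u^m+|x|^\sigma u^p,\qquad t>0,\ x\in\RN,\label{eq}\\
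u(0)&=u_0,\qquad x\in\RN,
\end{align}
\end{subequations}
has only one bounded non-negative solution, and lists all its solutions in the other cases. Throughout, $u_0$ belongs to the cone $L^\infty_+(\RN)$ of bounded non-negative functions and
\begin{equation}\label{exp}
N\ge1,\qquad m>1,\qquad p>1,\qquad \max\{-2,-N\}<\sigma<0.
\end{equation}
The Lipschitz constant of the source is unbounded near $x=0$. For $m=1$, diffusion absorbs this singularity, and non-uniqueness only arises among unbounded solutions \cite{BSTW,CITT}. For $m>1$, diffusion switches off where $u$ vanishes, and the outcome depends on the position of $p$ with respect to
\[
p_G:=1-\frac{\sigma(m-1)}{2}\in(1,m).
\]

This exponent was first met in the study of self-similar solutions. For $p<p_G$, Iagar, Mu\~noz and S\'anchez \cite{IMS} found a solution
\begin{equation}\label{forward}
\cU_*(t,x)=t^{\alpha_*}f_*\big(|x|t^{-\beta_*}\big),\qquad \alpha_*=\frac{\sigma+2}{2(p_G-p)},\quad \beta_*=\frac{m-p}{2(p_G-p)},
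\end{equation}
with $f_*$ continuous, compactly supported and positive at zero. Since $\cU_*(0)\equiv0$, uniqueness fails for $u_0\equiv0$, and they asked for which data it holds. For $p=p_G$, Iagar, Latorre and S\'anchez \cite{ILS} constructed an eternal solution
\begin{equation}\label{eternal}
\cU^*(t,x)=e^{\alpha^*t}f^*\big(|x|e^{-\beta^*t}\big),\qquad 2\beta^*=(m-1)\alpha^*>0,
\end{equation}
with a profile of the same kind.

The closest work to ours is that of Iagar and Lauren\c{c}ot \cite{IL}. For data in $L^1(\RN)\cap L^\infty(\RN)$, they prove in \cite[Theorem~2.5]{IL} that the comparison principle holds if
\begin{equation}\label{old}
p\ge p_G\ \ (N\ge3),\qquad p>p_G\ \ (N=2),\qquad p>1-\sigma(m-1)\ \ (N=1),
\end{equation}
and that it holds for the other values of $p$ when both data are positive near the origin. They leave open whether the restrictions for $N\le2$ are genuine \cite[Remark~2.6]{IL}, and whether solutions converge to self-similarity when $p=p_G$ \cite[Remark~6.1]{IL}. More recently, Ben Belgacem and Majdoub \cite{BM} obtained comparison with certain non-integrable barriers, for $N\ge3$ and $p>m+(\sigma+2)/N$. To our knowledge, the three questions just recalled have remained open, and we answer them below. Non-uniqueness caused by a non-Lipschitz source is classical for $\sigma=0$ and $p<1$, see \cite{AE,dPV}.

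The proof of \eqref{old} rests on a weighted $L^1$-estimate, which reaches $p_G$ only when Hardy's inequality is available. We argue differently. If $v$ solves \eqref{eq}, $p<m$ and $\lambda>1$, then $\lambda v(\lambda^{m-1}t,x)$ solves the same equation with the source multiplied by $\lambda^{m-p}>1$. This rescaling is that of B\'enilan and Crandall \cite{BC}. We show that it dominates a competing solution for large $\lambda$, and then lower $\lambda$ to $1$ step by step, in the spirit of the sweeping arguments for concave operators \cite{Kr}. Each step relies on a Harnack type inequality which compares \eqref{eq} with the porous medium equation.

\section{Main results}

\noindent\textbf{A. Solutions and their ignition time}. We use the weak formulation of \cite[Definition~2.1]{IL}, without any condition on the gradient or at infinity.

\begin{definition}\label{def}
Let $T\in(0,\infty]$. A \emph{solution} to \eqref{cp} on $[0,T)$ is a non-negative function $u$, bounded on $(0,T')\times\RN$ for each $T'<T$, such that
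\[
\int_0^T\!\!\int_{\RN}\big[(u_0-u)\partial_t\vartheta-u^m\Delta\vartheta-|x|^\sigma u^p\vartheta\big]\,dxdt=0,\qquad \vartheta\in C_c^2([0,T)\times\RN).
\]
\end{definition}

By Lemma~\ref{lem.ex} below, solutions exist for a short time (for all times if $p\le p_G$) and are continuous for $t>0$. We may thus define the \emph{ignition time}
\[
\tau(u):=\inf\{t\in(0,T):\ u(t,0)>0\},\qquad \inf\emptyset:=T.
\]

\medskip
\noindent\textbf{B. Uniqueness and comparison principle}. The first theorem gives a necessary and sufficient condition for two solutions to stay ordered.

\begin{theorem}\label{th.comp}
Assume \eqref{exp}, and let $u$ and $v$ be solutions on $[0,T)$ with initial conditions $u_0\le v_0$ in $L^\infty_+(\RN)$.

(a) If $p\ge p_G$, then $u\le v$. In particular, \eqref{cp} has at most one solution on $[0,T)$.

(b) If $p<p_G$, then $u\le v$ if and only if $\tau(v)\le\tau(u)$.
\end{theorem}

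Thus the restrictions in \eqref{old} for $N\le 2$ can be removed, and so can the integrability of the data.

\medskip
\noindent\textbf{C. Classification of solutions for $p\in(1,p_G)$}. For $x\ne0$, we set
\[
\cM_x(g):=\frac{1}{|B(x,|x|^\kappa)|}\int_{B(x,|x|^\kappa)}g(y)\,dy,\qquad \kappa:=\max\Big\{1,\frac{p_G-1}{p-1}\Big\}.
\]

\begin{theorem}\label{th.class}
Assume \eqref{exp} and $p<p_G$, and let $u_0\in L^\infty_+(\RN)$. There is $\tau_*\in[0,\infty]$, which is finite if and only if $u_0\not\equiv0$, with the following properties.

(a) For each $\tau\in[0,\tau_*]$, the problem \eqref{cp} has exactly one global solution $u^\tau$ with ignition time $\tau$. Every solution to \eqref{cp} is a restriction of one of them. Moreover, $u^\tau$ is non-increasing in $\tau$, and $u^\tau=u^{\tau_*}$ up to time $\tau$.

(b) The solution to \eqref{cp} is unique, that is, $\tau_*=0$, if and only if
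\begin{equation}\label{crit}
\limsup_{x\to0}\,|x|^{\sigma/(p-1)}\cM_x(u_0)=\infty.
\end{equation}
\end{theorem}

\begin{remark}
The only non-zero solutions starting from $u_0\equiv0$ are therefore the delayed copies $\cU_*((t-\tau)_+,x)$, $\tau\ge0$. If $u_0(x)=|x|^\gamma$ near the origin, uniqueness holds exactly when $\gamma<|\sigma|/(p-1)$. In particular, positivity almost everywhere is not enough, and the hypothesis of \cite[Theorem~2.5(b)]{IL} should be read as a positive lower bound. On the other hand, \eqref{crit} holds for the indicator function of $\bigcup_jB(x_j,|x_j|^\kappa)$ whenever $0\ne x_j\to0$, although this set can have density zero at the origin.
\end{remark}

\medskip
\noindent\textbf{D. Large time behavior for $p\in(1,p_G]$}. Part (a) of the last theorem is proved in \cite[Theorem~2.11]{IL} for compactly supported data. Part (b) answers the question in \cite[Remark~6.1]{IL}.

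\begin{theorem}\label{th.asym}
Assume \eqref{exp}, and let $u$ be a global solution with $u_0\in L^\infty_+(\RN)$, $u_0\not\equiv0$.

(a) If $p<p_G$, then $t^{-\alpha_*}\|u(t)-\cU_*(t)\|_\infty\to0$ as $t\to\infty$.

(b) If $p=p_G$ and $u_0$ has compact support, there is $s_\infty\in\mathbb{R}$ such that $e^{-\alpha^*t}\|u(t)-\cU^*(t+s_\infty)\|_\infty\to0$ as $t\to\infty$.
\end{theorem}

We do not treat data without compact support in (b). The following notation is used in all the proofs:
\[
\cL u:=\partial_tu-\Delta u^m,\quad n:=\frac1{m-1},\quad \theta:=\frac{p-1}{m-1},\quad \nu:=\frac{N(m-1)}{N(m-1)+2},\quad \langle x\rangle:=\sqrt{1+|x|^2}.
\]
Note that $p<p_G$ means $2\theta+\sigma<0$, and that in this case
\begin{equation}\label{ab}
(m-1)\alpha_*+1=2\beta_*,\qquad (p-1)\alpha_*+1=-\sigma\beta_*,\qquad 2\theta\kappa=-\sigma.
\end{equation}

\section{Preliminaries}

\subsection{Known results}
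We call \emph{energy function} on $[0,T]$ a bounded non-negative $u\in C([0,T],L^1_{\rm loc}(\RN))$ such that $\nabla u^{(m+1)/2}\in L^2_{\rm loc}$ and $\cL u\in L^1_{\rm loc}$ on $[0,T]\times\RN$. We use two standard facts.

\smallskip
\noindent\textbf{(K)} \emph{Kato's inequality} \cite{Ca,Ot}. Two energy functions satisfy, in the sense of distributions,
\[
\partial_t(u-v)_+\le\Delta(u^m-v^m)_++(\cL u-\cL v)_+.
\]

\noindent\textbf{(H)} \emph{Equicontinuity} \cite{DB,DF}, see also \cite{AMU}. Let $q>\max\{1,N/2\}$. Suppose that an energy function satisfies $u\le K$ and $\|\cL u(t)\|_{L^q(B)}\le K$ in a cylinder $(t_1,t_2]\times B$. Then, on each compact subset of this cylinder, $u$ has a modulus of continuity depending only on $N$, $m$, $q$, $K$, the cylinder and the subset.

\smallskip
We fix such a $q$ with $q<N/|\sigma|$, as \eqref{exp} allows. Then $|x-x_0|^\sigma$ is bounded in $L^q(B)$, uniformly in $x_0$.

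Next, let $P$ be the bounded solution to the porous medium equation $\cL P=0$ with $P(0)\in L^\infty_+(\RN)$. The following three properties hold with constants depending only on $N$ and $m$, see also \cite{Va}. First, by \cite{BC},
\begin{equation}\label{BC}
t\mapsto t^nP(t,x)\ \text{ is non-decreasing}.
\end{equation}
Second, by Aronson and Caffarelli \cite{AC}, for all $x\in\RN$, $R>0$ and $t>0$,
\begin{equation}\label{AC}
\int_{B(x,R)}P(0,y)\,dy\le C\Big[R^{N+2n}t^{-n}+t^{N/2}P(t,x)^{1+N(m-1)/2}\Big].
\end{equation}
Third, by B\'enilan, Crandall and Pierre \cite{BCP}, if $\int_{B(x,R)}P(0,y)\,dy\le R^{N+2n}t_1^{-n}$ for all $R\ge\ell>0$, then
\begin{equation}\label{BCP}
P^{m-1}(t,y)\le C\Big(\frac{t_1}{t}\Big)^{\nu}\,\frac{\ell^2+|y-x|^2}{t_1},\qquad 0<t\le ct_1,\ y\in\RN.
\end{equation}

\subsection{A first comparison lemma}
Fix a function $\psi$ with values in $[0,1]$, supported in $B(0,2)$, smooth away from the origin and equal to $1-|x|^{2+\sigma}/2$ in $B(0,1)$. A similar inner profile appears in \cite{BM}. Since $N+\sigma>0$, the function $\psi_R(x):=\psi(x/R)$ belongs to $W^{2,1}(\RN)$, and
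\begin{equation}\label{psi}
\Delta\psi_R\le-c_0R^{-2-\sigma}|x|^\sigma\mathbf 1_{B(0,R)}+C_0R^{-2}\mathbf 1_{B(0,2R)\setminus B(0,R)}
\end{equation}
for some $c_0,C_0>0$. The next lemma is a variant of the weighted estimate in \cite[Section~3.2]{IL}.

\begin{lemma}\label{lem.basic}
Let $u$ and $v$ be energy functions on $[0,T]$ with $u(0)\le v(0)$. Assume that, for some $K>0$, we have $\cL u-\cL v\le K(1+|x|^\sigma)$ and
\[
\cL u-\cL v\le K|x|^\sigma(u^m-v^m)_++\Big(K+\frac1{2t}\Big)(u-v)_+.
\]
Then $u\le v$.
\end{lemma}

\begin{proof}
Choose $R$ with $c_0R^{-2-\sigma}=2K$ and set $w:=e^{-\langle x\rangle}+\psi_R\le2$. By \eqref{psi}, $\Delta w+K|x|^\sigma w\le Cw$. We test (K) with $w$, which is allowed since $u$ and $v$ are bounded. For $D(t):=\int(u-v)_+(t)\,w\,dx$, the two assumptions give
\[
D(t)\le Ct,\qquad D(t)\le\int_0^t\Big(C+\frac1{2s}\Big)D(s)\,ds.
\]
Hence $E(t):=\sup_{s\le t}D(s)/s$ is finite and $E(t)\le(1+Ct)E(t)/2$. Thus $D$ vanishes for small times, and then on $[0,T]$ by Gronwall's lemma.
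\end{proof}

\begin{corollary}\label{cor.basic}
Let $0\le V(x)\le C(1+|x|^\sigma)$, and let $u$ and $v$ be energy functions on $[0,T]$ with $\cL u\le Vu^p$, $\cL v\ge Vv^p$ and $u(0)\le v(0)$. Then $u\le v$ in each of the following cases:

(i) $Vu^{p-1}\le Ct^{-\gamma}$ for some $\gamma\in[0,1)$, for instance if $V$ is bounded;

(ii) $p\ge m$, or $v$ has a positive lower bound on $[0,T]\times B(0,r)$ for some $r>0$.
\end{corollary}

\begin{proof}
We have $(u^p-v^p)_+\le pu^{p-1}(u-v)_+$. In case (ii), we also have $(u^p-v^p)_+\le C(u^m-v^m)_+$ near $x=0$. So Lemma~\ref{lem.basic} applies.
\end{proof}

\subsection{Existence and regularity}

\begin{lemma}\label{lem.ex}
(a) Every solution on $[0,T)$ is continuous for $t>0$ and is an energy function on $[0,T']$ for each $T'<T$.

(b) If $0\le u_0\le M$, then \eqref{cp} has a solution $\underline u\le4M$ up to the time $T_M:=cM^{2(p_G-p)/(2+\sigma)}$. It lies below every energy function $v$ with $\cL v\ge|x|^\sigma v^p$ and $v(0)\ge u_0$. If $p\le p_G$, it is global, with bounds depending only on $M$ and the time interval.
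\end{lemma}

\begin{proof}
Define $R$ by $R^{2+\sigma}=c_04^{-p}M^{m-p}$, so that $T_M=c'R^2M^{1-m}$. If $c$ is small, \eqref{psi} shows that $W:=M(1+t/T_M)(1+\psi_R)^{1/m}$ satisfies
\[
M\le W\le4M,\qquad \cL W\ge(4M)^p|x|^\sigma\qquad\text{on }[0,T_M]\times\RN.
\]

(b) Let $u_j$ solve the classical Lipschitz problem $\cL u_j=\min\{|x|^\sigma,j\}\min\{u_j,4M\}^p$, $u_j(0)=u_0$. Lemma~\ref{lem.basic} gives $u_j\le W$. By Corollary~\ref{cor.basic}(i), $u_j$ increases with $j$ and lies below every $v$ as in the statement. Its limit is $\underline u$. If $p\le p_G$, then $T_M$ is non-decreasing in $M$, so the bounds on $u_j$ can be iterated indefinitely.

(a) Let $M$ be a bound for $u$ on $(0,T')\times\RN$. By iteration, it suffices to argue up to the time $\min\{T',T_M\}$. The solutions to $\cL\tilde u_j=\min\{|x|^\sigma u^p,j\}$, $\tilde u_j(0)=u_0$, increase to some $\tilde u\le W$ with $\cL\tilde u=|x|^\sigma u^p$. By (H), $\tilde u$ is continuous for $t>0$. It attains $u_0$ weakly, hence in $L^1_{\rm loc}$ because $\tilde u\ge\tilde u_1$. The local energy estimate, obtained by testing with $\tilde u_j\zeta^2$ for a cut-off $\zeta$, then shows that $\tilde u$ is an energy function.

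It remains to identify $\tilde u$ with $u$, which we do with Oleinik's test function. Set $d:=u-\tilde u$, $G:=u^m-\tilde u^m$ and $Z(t):=\int_0^tG\,ds$. Then $d=\Delta Z$, so $\nabla Z$ is bounded, and $G^2\le CdG$. With $w:=e^{-\langle x\rangle}$, a mollification in $x$ justifies the identity
\[
\frac12\int|\nabla Z(t)|^2w\,dx+\int_0^t\!\!\int dG\,w\,dxds=-\int_0^t\!\!\int G\,\nabla Z\cdot\nabla w\,dxds.
\]
Since $|\nabla w|\le w$, Young's inequality and Gronwall's lemma give $\nabla Z=0$, whence $d=0$.
\end{proof}

We record three consequences. First, a solution $u$ lies above the solution $P$ to the porous medium equation with the same initial condition. Second, by (H), a sequence of solutions which is bounded on bounded time intervals has a subsequence converging to a solution, locally uniformly for $t>0$. Third, comparison with a small Barenblatt solution shows that positivity at the origin persists:
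\begin{equation}\label{persist}
\text{if }\tau(u)<t_1<t_2<T,\text{ then }\inf_{[t_1,t_2]\times B(0,r)}u>0\text{ for some }r>0.
\end{equation}

\subsection{A subsolution}
The next computation is of the same type as those in \cite[Chapter~IV]{SGKM} and \cite[Section~4.1]{IL}.

\begin{lemma}\label{lem.sub}
There is $L_0=L_0(N,m,p)$ with the following property. If $h$ and $R$ are positive $C^1$ functions with $\max\{h'/h,R'/R\}\le k:=h^{m-1}/R^2$, then
\[
S(t,x):=h(t)\big(1-|x|^2/R(t)^2\big)_+^n\quad\text{satisfies}\quad \cL S\le L_0kh^{1-p}S^p.
\]
\end{lemma}

\begin{proof}
Since $S^m$ is of class $C^1$, it is enough to compute where $z:=1-|x|^2/R^2>0$. With $C_1:=1+2N(n+1)$,
\[
\frac{\cL S}{hz^{n-1}}=z\Big[\frac{h'}h+2N(n+1)k\Big]+2n(1-z)\Big[\frac{R'}R-2(n+1)k\Big]\le k\big[C_1z-2n(1-z)\big].
\]
The right hand side is non-positive for $z\le z_0:=2n/(C_1+2n)$. For $z\ge z_0$, we get $\cL S\le C_1khz^n\le C_1z_0^{-\theta}kh^{1-p}S^p$.
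\end{proof}

\begin{lemma}\label{lem.low}
Let $p<p_G$. There are $c_1,c_2>0$, depending only on $N$, $m$, $p$ and $\sigma$, such that every solution $v$ with $\tau(v)=0$ satisfies $v(t,x)\ge c_1t^{\alpha_*}$ for $|x|\le c_2t^{\beta_*}$.
\end{lemma}

\begin{proof}
Take $h=At^{\alpha_*}$ and $R=bt^{\beta_*}$ in Lemma~\ref{lem.sub}, with $A^{m-1}=\Gamma b^2$ and $\Gamma:=\max\{\alpha_*,\beta_*\}$. By \eqref{ab}, $k=\Gamma/t$ and $L_0kh^{1-p}=L_0\Gamma^{1-\theta}b^{-2\theta-\sigma}R^\sigma$. For small $b$ this is at most $R^\sigma$, so that $\cL S\le|x|^\sigma S^p$. Given $t_1>0$, we have $S(s)\le v(t_1)$ for small $s>0$. Hence $S(s+t)\le v(t_1+t)$ by \eqref{persist} and Corollary~\ref{cor.basic}(ii). Letting $s\to0$ and then $t_1\to0$ gives $S\le v$.
\end{proof}

\section{A Harnack type inequality: $p\in(1,m)$}

In this section $p<m$, that is, $\theta<1$. For $s,r>0$ and $y\in\RN$, the rescaling
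\begin{equation}\label{resc}
\hat u(t,x):=(s/r^2)^n\,u(st,y+rx)
\end{equation}
transforms \eqref{eq} into
\begin{equation}\label{eqeps}
\cL\hat u=\varepsilon|x-x_0|^\sigma\hat u^p,\qquad \varepsilon=s^{1-\theta}r^{2\theta+\sigma},\quad x_0=-y/r.
\end{equation}
For any $L>0$,
\begin{equation}\label{eps}
\begin{aligned}
&\varepsilon\le L^{2\theta+\sigma}&&\text{if }p<p_G\text{ and }r\ge Ls^{\beta_*},\\
&\varepsilon\le L^{\theta+\sigma/2}s^{1+\sigma/2}&&\text{if }p\ge p_G\text{ and }r^2\le Ls.
\end{aligned}
\end{equation}
We first show that the source has little effect when $\varepsilon$ is small.

\begin{lemma}\label{lem.pert}
Given $K,\eta>0$, there is $\varepsilon_0\in(0,1)$ with the following property. Let $u$ be an energy function on $[0,1]$ such that $\cL u=\varepsilon|x-x_0|^\sigma u^p$ for some $\varepsilon\in(0,\varepsilon_0]$ and $x_0\in\RN$, and $u^{m-1}\le Kt^{-\nu}\langle x\rangle^2$. Let $\cL P=0$ with $P(0)=u(0)$. Then $u(1,0)\le P(1,0)+\eta$.
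\end{lemma}

\begin{proof}
The constants below do not depend on $u$, $\varepsilon$ or $x_0$. For $b>N+2n$, the weight $w_b:=\langle x\rangle^{-b}$ satisfies $u^{m-1}|\Delta w_b|\le Ct^{-\nu}w_b$. Hence $\frac d{dt}\int uw_b\ge-Ct^{-\nu}\int uw_b$ and, since $\nu<1$,
\begin{equation}\label{mass}
\int u(t)w_b\,dx\le C\int u(1)w_b\,dx\le C,\qquad t\in[0,1].
\end{equation}
Now fix $b:=N+2n+3$ and put $r:=t^{(1-\nu)/2}$, so that $r^N=t^{n\nu}$. We use $u^pw_b\le Ct^{-\nu(n+\theta)}$ inside $B(x_0,r)$. Outside this ball, we use $u^pw_b\le Ct^{-\nu\theta}uw_{b-2\theta}$ together with \eqref{mass}. This gives
\[
\int|x-x_0|^\sigma u^pw_b\,dx\le Ct^{-\nu\theta}r^\sigma=Ct^{-\gamma},\qquad \gamma:=\nu\theta+(1-\nu)\frac{|\sigma|}2<1.
\]
Since $0\le u^m-P^m\le mu^{m-1}(u-P)$, the function $D(t):=\int(u-P)(t)w_b\,dx$ satisfies $D'\le Ct^{-\nu}D+C\varepsilon t^{-\gamma}$ and $D(0)=0$. Thus $D(1)\le C\varepsilon$. By (H), the non-negative function $u(1)-P(1)$ has a modulus of continuity on $B(0,1)$ which is independent of $u$, $\varepsilon$ and $x_0$. The claim follows.
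\end{proof}

Set $\varrho(t):=t^{\alpha_*}$ if $p<p_G$, and $\varrho(t):=0$ if $p\ge p_G$.

\begin{proposition}\label{prop.H}
Let $u$ be a solution, let $\cL P=0$ with $P(0)=u_0$, and let $\delta\in(0,1]$. There are $K,t_0>0$ such that, for $0<s\le t\le t_0$ and $x,y\in\RN$,
\begin{equation}\label{harnack}
u^{m-1}(s,y)\le K\Big(\frac ts\Big)^\nu\Big[P^{m-1}\big((1+\delta)t,x\big)+\varrho(t)^{m-1}+\frac{|y-x|^2}t\Big].
\end{equation}
\end{proposition}

\begin{proof}
Let $M$ be a bound for $u$ on some initial time interval, which will contain $[0,t_0]$. Fix $(t,x)$ and set $\Phi_\ell(s,y):=(t/s)^\nu(\ell^2+|y-x|^2)/t$. We consider the numbers $\ell>0$ such that
\begin{equation}\label{ell}
\ell^2\ge tP^{m-1}\big((1+\delta)t,x\big)+L^2t\varrho(t)^{m-1},
\end{equation}
where $L$ is chosen below.

\smallskip
\noindent\textbf{Step 1. A bound for $P$.} For $s'\in[0,t]$, we apply \eqref{AC} between the times $s'$ and $(1+\delta)t$. This gives $\int_{B(x,R)}P(s')\le C_\delta R^{N+2n}t^{-n}$ for all $R\ge\ell$. Given $s\in(0,t]$, we then apply \eqref{BCP} starting from the time $s'=s-\min\{s,c_\delta t\}$, with $c_\delta\in(0,1)$ small. We obtain $K_0=K_0(N,m,\delta)\ge1$ such that
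\begin{equation}\label{Pbd}
P^{m-1}\le K_0\Phi_\ell\qquad\text{in }(0,t]\times\RN.
\end{equation}

\noindent\textbf{Step 2. A bound for $u$.} It suffices to prove that
\[
\cN(\ell):=\sup_{(0,t]\times\RN}\frac{u^{m-1}}{\Phi_\ell}\le4K_0
\]
for all $\ell$ as in \eqref{ell}. We use a point selection argument, akin to the doubling method of \cite{PQS}. Assume that the bound fails. The function $\cN$ is continuous and tends to zero at infinity, because $u$ is bounded. After increasing $\ell$, which preserves \eqref{ell} and \eqref{Pbd}, we may thus assume that $\cN(\ell)=4K_0$.

Pick $(s,y)$ with $u^{m-1}(s,y)\ge2K_0\Phi_\ell(s,y)$, and rescale $u$ and $P$ by \eqref{resc} with
\[
r^2:=s\Phi_\ell(s,y)=(s/t)^{1-\nu}\big(\ell^2+|y-x|^2\big)\le\ell^2+|y-x|^2.
\]
Then
\[
\hat u^{m-1}(t',x')\le8K_0(t')^{-\nu}\langle x'\rangle^2\ \text{ for }t'\in(0,1],\qquad \hat u^{m-1}(1,0)\ge2K_0,\qquad \hat P^{m-1}(1,0)\le K_0.
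\]
This contradicts Lemma~\ref{lem.pert} as soon as the number $\varepsilon$ in \eqref{eqeps} is below a threshold which depends only on $K_0$ and the exponents.

If $p<p_G$, then $\ell\ge Lt^{\beta_*}$ and $\beta_*>1/2$, so $r\ge(s/t)^{(1-\nu)/2}Lt^{\beta_*}\ge Ls^{\beta_*}$. By \eqref{eps}, it is enough to choose $L$ large. If $p\ge p_G$, then $r^2\le su^{m-1}(s,y)\le M^{m-1}s$. By \eqref{eps}, it is enough to choose $t_0$ small.
\end{proof}

\section{Uniqueness and comparison principle}

For $p\ge m$, Theorem~\ref{th.comp} follows from Lemma~\ref{lem.ex}(a) and Corollary~\ref{cor.basic}(ii). We therefore assume $p<m$ in this section, and treat separately the times after and before ignition.

\subsection{After ignition}

\begin{proposition}\label{prop.after}
Let $u$ and $v$ be solutions on $[0,T)$ with $u_0\le v_0$ and $\tau(v)=0$. Then $u\le v$.
\end{proposition}

\begin{proof}
Let $\cL P=0$ with $P(0)=u_0$, so that $P\le v$. For $\lambda>1$, set $v_\lambda(t,x):=\lambda v(\lambda^{m-1}t,x)$. Then $v_\lambda(0)\ge u_0$ and $\cL v_\lambda=\lambda^{m-p}|x|^\sigma v_\lambda^p$. Moreover, by \eqref{BC},
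\begin{equation}\label{Pv}
P\big((1+\delta)t,x\big)\le v_\lambda(t,x)\qquad\text{if }\lambda^{m-1}\ge1+\delta.
\end{equation}
We say that $\lambda$ is \emph{admissible} if $u\le v_\lambda$ for $t<T/\lambda^{m-1}$. Since $v$ is continuous, it suffices to find admissible numbers arbitrarily close to $1$.

\smallskip
\noindent\textbf{Step 1. A criterion for admissibility.} Call a point $(t,x)$ \emph{$\lambda$-good} if, at this point,
\[
u^p\le\lambda^{m-p}v_\lambda^p\qquad\text{or}\qquad p|x|^\sigma u^{p-1}\le\frac1{2t}.
\]
At such a point, $\cL u-\cL v_\lambda\le(u-v_\lambda)_+/(2t)$. Suppose that all points with $t$ small are $\lambda$-good. Then $u\le v_\lambda$ for small times by Lemma~\ref{lem.basic}, and for later times by \eqref{persist} and Corollary~\ref{cor.basic}(ii). So $\lambda$ is admissible.

We claim that there is $c_3>0$, independent of $\lambda$, such that
\begin{equation}\label{good}
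u(t,x)\le c_3\varrho(\lambda^{m-1}t)\quad\Longrightarrow\quad(t,x)\text{ is $\lambda$-good}.
\end{equation}
This is trivial if $p\ge p_G$. If $p<p_G$, put $s:=\lambda^{m-1}t$. For $|x|\le c_2s^{\beta_*}$, Lemma~\ref{lem.low} gives $v_\lambda(t,x)\ge c_1s^{\alpha_*}\ge u(t,x)$, provided $c_3\le c_1$. For $|x|>c_2s^{\beta_*}$, \eqref{ab} gives $p|x|^\sigma u^{p-1}\le pc_2^\sigma c_3^{p-1}/s\le1/(2t)$, provided $c_3$ is small.

\smallskip
\noindent\textbf{Step 2. Large values of $\lambda$ are admissible.} We use \eqref{harnack} with $\delta=1$ and $(s,y)=(t,x)$, together with \eqref{Pv}. For $\lambda^{m-1}\ge2$ and small $t$, this gives $u\le C_1\max\{v_\lambda,\varrho(t)\}$, with $C_1$ independent of $\lambda$. If $\lambda$ is large, then $C_1^p\le\lambda^{m-p}$ and $C_1\varrho(t)\le c_3\varrho(\lambda^{m-1}t)$. All points with $t$ small are then $\lambda$-good.

\smallskip
\noindent\textbf{Step 3. Lowering $\lambda$.} Fix $\delta\in(0,1]$, put $\lambda_*:=(1+\delta)^n$, and let $K$ and $t_0$ be given by Proposition~\ref{prop.H}. Consider a point $(t,x)$ such that $t\le t_0$ and
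\begin{equation}\label{bad}
h:=u(t,x)>\max\big\{P\big((1+\delta)t,x\big),\,c_3\varrho(t)\big\}.
\end{equation}
We apply the rescaling \eqref{resc} with time unit $t$, center $x$ and radius $r:=(th^{m-1})^{1/2}$. Then $\hat u(1,0)=1$, and \eqref{harnack} gives
\[
\hat u^{m-1}\le2K\big(2+c_3^{1-m}\big)\qquad\text{in }[1/2,1]\times B(0,1).
\]
The coefficient $\varepsilon$ is bounded independently of $(t,x)$ by \eqref{eps}. Indeed, $r\ge c_3^{(m-1)/2}t^{\beta_*}$ if $p<p_G$, while $r^2\le Ct$ if $p\ge p_G$. By (H), there is a function $\omega$, independent of $(t,x)$, with $\omega(\gamma)\to0$ as $\gamma\uparrow1$ and
\begin{equation}\label{back}
u(\gamma^{m-1}t,x)\ge\big(1-\omega(\gamma)\big)h.
\end{equation}
We fix $\gamma\in(1/\lambda_*,1)$ so close to $1$ that $\gamma(1-\omega(\gamma))\ge\lambda_*^{-(m-p)/p}$.

Now let $\lambda\ge\lambda_*^2$ be admissible and set $\mu:=\gamma\lambda\ge\lambda_*$. Consider any point $(t,x)$ with $t<\min\{t_0,T/\mu^{m-1}\}$. If \eqref{bad} fails, this point is $\mu$-good by \eqref{Pv} or \eqref{good}. If \eqref{bad} holds, then \eqref{back} and the admissibility of $\lambda$ give
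\[
v_\mu(t,x)=\gamma\,v_\lambda(\gamma^{m-1}t,x)\ge\gamma\,u(\gamma^{m-1}t,x)\ge\mu^{-(m-p)/p}\,u(t,x),
\]
so the point is again $\mu$-good. Hence $\gamma\lambda$ is admissible.

Since $\gamma$ does not depend on $\lambda$, finitely many iterations starting from Step~2 produce an admissible number below $\lambda_*^2$. Letting $\delta\to0$ completes the proof.
\end{proof}

\subsection{Before ignition}
We show that a solution which has not yet ignited is flat at the origin, first on average and then pointwise.

\begin{lemma}\label{lem.av}
Given $t_1>0$, there are $C>0$ and $r_0\in(0,1]$, depending only on $t_1$, $N$, $m$, $p$ and $\sigma$, such that every solution with $u(t_1,0)=0$ satisfies
\[
\cM_y(u_0)\le C|y|^{2n\kappa},\qquad 0<|y|\le r_0.
\]
\end{lemma}

\begin{proof}
If $p\ge p_G$, then $\kappa=1$ and the claim follows from \eqref{AC} applied on $B(0,2|y|)$.

Let $p<p_G$, so that $\kappa>1$. Set $r:=|y|^\kappa$, $\Lambda:=|y|/r$ and $\hat u(t,x):=r^{-2n}u(t,y+rx)$. Since $r^{2\theta}=|y|^{-\sigma}$, we have $\cL\hat u\ge V\hat u^p$ with $V:=3^\sigma\mathbf 1_{B(0,2\Lambda)}$. In Lemma~\ref{lem.sub}, take
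\[
h(t)=A(t_1-t)^{-1/(p-1)},\qquad R(t)=B(t_1-t)^{-b},\qquad b:=\frac{m-p}{2(p-1)}.
\]
Here $A$ and $B$ are defined by $A^{p-1}=3^{-\sigma}L_0\Gamma$ and $A^{m-1}=\Gamma B^2$, with $\Gamma:=\max\{b,1/(p-1)\}$. Then $k=\Gamma/(t_1-t)$ and $\cL S\le3^\sigma S^p$. Choose $r_0$ such that $\Lambda>R(t_1/2)$ whenever $|y|\le r_0$. There is then $t_2\in(t_1/2,t_1)$ with $R(t_2)=2\Lambda$, and $\cL S\le VS^p$ up to time $t_2$.

Suppose that $\int_{B(0,1)}\hat u(0)$ exceeds a large constant depending only on $t_1$ and the exponents. We apply \eqref{AC} at time $t_1/2$, with radius $1+R(t_1/2)$, around each $x\in B(0,R(t_1/2))$. This gives $\hat u(t_1/2,x)\ge h(t_1/2)$ for such $x$, so that $\hat u(t_1/2)\ge S(t_1/2)$. By Corollary~\ref{cor.basic}(i), $\hat u(t_2)\ge S(t_2)>0$ in $B(0,2\Lambda)$. This ball contains $-y/r$, hence $u(t_2,0)>0$. By \eqref{persist}, this contradicts $u(t_1,0)=0$.
\end{proof}

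\begin{proposition}\label{prop.before}
Let $u$ be a solution and $0<t_2<\tau(u)$. Then $|x|^\sigma u^{p-1}\le Ct^{-\theta}$ in $(0,t_2]\times\RN$.
\end{proposition}

\begin{proof}
Choose $t_1>0$ with $t_1+t_2<\tau(u)$. Applied to the time translates of $u$, Lemma~\ref{lem.av} gives
\begin{equation}\label{av}
\cM_y(u(s))\le C|y|^{2n\kappa},\qquad s\in[0,t_2],\ 0<|y|\le r_0.
\end{equation}
Let $M$ be a bound for $u$ up to time $t_2$. For $\eta>0$, consider the finite number
\[
\cN:=\sup_{0<s\le t_2,\ y\in\RN}\frac{s\,u^{m-1}(s,y)}{(|y|+\eta)^{2\kappa}}.
\]
We bound it independently of $\eta$, and may assume that $\cN\ge\max\{4,\,2t_2M^{m-1}r_0^{-2\kappa}\}$. Pick $(s,y)$ at which the quotient is at least $\cN/2$, and set $h:=u(s,y)>0$. Then $|y|\le r_0$, and $y\ne0$ because $u(s,0)=0$.

Put $r:=|y|^\kappa\le|y|$ and $s_1:=r^2h^{1-m}\le2s/\cN\le s/2$. In the cylinder $[s-s_1,s]\times B(y,r/2)$, we have $|y|/2\le|x|\le3|y|/2$, and the definition of $\cN$ gives $u^{m-1}\le4(3/2)^{2\kappa}h^{m-1}$. The function $\hat u(t,x):=u(s+s_1t,y+rx)/h$ is therefore bounded in $[-1,0]\times B(0,1/2)$. Since $2\theta\kappa\ge-\sigma$, it satisfies there
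\[
0\le\cL\hat u\le Cs_1h^{p-1}|y|^\sigma=Cs_1^{1-\theta}|y|^{2\theta\kappa+\sigma}\le Ct_2^{1-\theta}.
\]
By (H), $u(s)\ge h/2$ in $B(y,cr)$, with $c>0$ independent of $\eta$. Now \eqref{av} yields $h\le Cr^{2n}$, whence $\cN\le2sh^{m-1}r^{-2}\le C$.

Letting $\eta\to0$, we find $u^{p-1}\le Ct^{-\theta}|x|^{2\theta\kappa}$. This proves the claim for $|x|\le1$. For $|x|>1$ it follows from the boundedness of $u$.
\end{proof}

\subsection{Proof of Theorem~\ref{th.comp}}
By Proposition~\ref{prop.before} and Corollary~\ref{cor.basic}(i), $u\le v$ for $t<\tau(u)$. There is nothing more to prove if $\tau(u)=T$. Otherwise, $u\le v$ at time $\tau(u)$ by continuity, and we take this time as the new origin. We then have $\tau(u)=0$, and the condition $\tau(v)\le\tau(u)$ becomes $\tau(v)=0$. Under this condition, Proposition~\ref{prop.after} gives $u\le v$. The converse implication in (b) is obvious.

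For (a), it remains to exclude the case $\tau(u)=0<\tau(v)$ when $p\ge p_G$. Let $\cL P=0$ with $P(0)=u(0)$, so that $P\le v$. Since $\varrho=0$, \eqref{harnack} gives $u(t,0)\le CP(2t,0)\le Cv(2t,0)=0$ for small $t$. This contradicts $\tau(u)=0$. \qed

\section{Classification of solutions: $p\in(1,p_G)$}

\begin{proof}[Proof of Theorem~\ref{th.class}]
Let $\underline u$ be the global minimal solution of Lemma~\ref{lem.ex}, and set $\tau_*:=\tau(\underline u)$. Let $\cL P=0$ with $P(0)=u_0$. If $u_0\equiv0$, then $\underline u\equiv0$ and $\tau_*=\infty$. Otherwise, \eqref{AC} shows that $P(t,0)>0$ for large $t$, so that $\tau_*<\infty$.

\smallskip
\noindent\textbf{Step 1. Proof of (a).} The minimal solutions with data $u_0+1/j$ have ignition time zero and are uniformly bounded on bounded time intervals. A subsequence converges to a global solution $u^0$ to \eqref{cp}, which inherits the lower bound of Lemma~\ref{lem.low}. Hence $\tau(u^0)=0$.

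For finite $\tau\in(0,\tau_*]$, we let $u^\tau:=\underline u$ on $[0,\tau]$, and continue it by the solution with ignition time zero starting from $\underline u(\tau)$. If $\tau_*=\infty$, we also set $u^\infty:=\underline u$. In all cases $\tau(u^\tau)=\tau$. Any solution $u$ lies above $\underline u$, so $\tau(u)\le\tau_*$, and Theorem~\ref{th.comp}(b) shows that $u$ is a restriction of $u^{\tau(u)}$. The same theorem gives the monotonicity in $\tau$, as well as $u^{\tau_*}=\underline u$.

\smallskip
\noindent\textbf{Step 2. Proof of (b).} Note that $2n\kappa=-\sigma/(p-1)$. If $\tau_*>0$, then \eqref{crit} fails by Lemma~\ref{lem.av}.

Conversely, assume that \eqref{crit} fails. As $u_0$ is bounded, $\cM_y(u_0)\le C|y|^{2n\kappa}$ for $0<|y|\le1$. We claim that
\begin{equation}\label{cover}
\int_{B(x,R)}u_0\,dy\le CR^{N+2n},\qquad 0<|x|\le\tfrac12,\quad R\ge|x|^\kappa.
\end{equation}
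This is clear for $R\ge1/2$. For $R<1/2$, Besicovitch's theorem covers $B(x,R)\setminus\{0\}$ by balls $B(y_i,|y_i|^\kappa)$ with centers in this set and with bounded overlap. Since $|y_i|\le1$ and $|y_i|^\kappa\le2^\kappa R$, these balls lie in $B(x,CR)$, and the mean value of $u_0$ on each of them is at most $CR^{2n}$. Summing over $i$ proves \eqref{cover}.

By \eqref{cover} and \eqref{BCP}, there is $t_1>0$ such that $P^{m-1}(t,x)\le Ct^{-\nu}|x|^{2\kappa}$ for $t\le t_1$ and $|x|\le1/2$. Therefore
\[
P(t,0)=0,\qquad |x|^\sigma P^{p-1}(t,x)\le C_1t^{-\nu\theta},\qquad 0<t\le t_1,\ x\ne0.
\]
Define $\lambda$ and $\phi$ by $\lambda'/\lambda=2^{p-1}C_1t^{-\nu\theta}$, $\lambda(0)=1$, and $\phi'=\lambda^{m-1}$, $\phi(0)=0$. This is possible because $\nu\theta<1$. For small $t$, we have $\lambda(t)\le2$ and $t\le\phi(t)\le t_1$. Then $W(t,x):=\lambda(t)P(\phi(t),x)$ satisfies
\[
\cL W=\frac{\lambda'}{\lambda}W\ge|x|^\sigma W^p,\qquad W(0)=u_0.
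\]
By Lemma~\ref{lem.ex}(b), $\underline u(t,0)\le W(t,0)=0$ for small $t$. Thus $\tau_*>0$.
\end{proof}

\section{Large time behavior: $p\in(1,p_G]$}

\begin{proof}[Proof of Theorem~\ref{th.asym}(a)]
For $k\ge1$, the function $u_k(t,x):=k^{-\alpha_*}u(kt,k^{\beta_*}x)$ is a solution by \eqref{ab}. Its initial condition is at most $k^{-\alpha_*}\|u_0\|_\infty$, and its ignition time $\tau(u)/k$ tends to zero. By Theorem~\ref{th.comp}, $u_k$ lies below the solution with constant initial condition $\|u_0\|_\infty$. Any limit point as $k\to\infty$ is a solution with zero initial condition, and it has ignition time zero by Lemma~\ref{lem.low}. By Theorem~\ref{th.class}, it equals $\cU_*$. Hence $u_k(1)\to\cU_*(1)$ locally uniformly.

To control large values of $|y|$, we test the equation with $e^{-\langle x-y\rangle}$ and use Gronwall's lemma to get
\[
\int u_k(1,x)e^{-\langle x-y\rangle}\,dx\le Ck^{-\alpha_*}+C\int|x|^\sigma e^{-\langle x-y\rangle}\,dx.
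\]
The right hand side tends to zero as $k,|y|\to\infty$, and so does $u_k(1,y)$ by (H). Since $\cU_*(1)$ has compact support, the convergence is uniform on $\RN$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.asym}(b)]
We write $\cU$, $F$, $\alpha$, $\beta$ for $\cU^*$, $f^*$, $\alpha^*$, $\beta^*$. We need the following properties of the profile, see \cite[Theorem~1.1 and Lemma~2.2]{ILS} and \cite[Remark~2.4]{IL}. It is positive on some interval $[0,\xi_0)$, smooth inside it, and zero on $[\xi_0,\infty)$. Moreover, $F'(\xi)=O(\xi^{1+\sigma})$ as $\xi\to0$, and $(F^{m-1})'$ has a negative limit as $\xi\uparrow\xi_0$. In particular,
\begin{equation}\label{front}
F'(\xi)/F(\xi)\to-\infty\qquad\text{as }\xi\uparrow\xi_0.
\end{equation}
The map $u\mapsto e^{-\alpha s}u(t,e^{\beta s}x)$ preserves solutions and sends $\cU(\cdot+s)$ to $\cU$.

\smallskip
\noindent\textbf{Step 1. The optimal shift.} We have $u_0\le\cU(s)$ for large $s$. For $t_1>\tau(u)$, we also have $u(t_1)\ge\cU(t_1+s_0)$ for some $s_0\in\mathbb{R}$. By comparison,
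\[
s(t):=\min\{s\in\mathbb{R}:\ u(t)\le\cU(t+s)\},\qquad t\ge t_1,
\]
is well defined, non-increasing and bounded from below by $s_0$. Let $s_\infty$ be its limit. By the above invariance, we may assume that $s_\infty=0$.

Given $t_j\to\infty$, the solutions $u_j(t,x):=e^{-\alpha t_j}u(t_j+t,e^{\beta t_j}x)$ satisfy $u_j(t)\le\cU(t+s(t_j+t))$. Along a subsequence, they converge uniformly on $[-1,2]\times\RN$ to a solution $u_\infty\le\cU$. It suffices to show that $u_\infty(0)=\cU(0)$. Assume for contradiction that this is false.

\smallskip
\noindent\textbf{Step 2. Strict separation.} Let $\Omega:=\{|x|<\xi_0e^{\beta t}\}$ and $d:=\cU-u_\infty\ge0$. Near a point of $\Omega$ where $d=0$, the function $u_\infty$ is positive and
\[
\partial_td\ge\operatorname{div}\big(mu_\infty^{m-1}\nabla d+\mathbf b\,d\big),\qquad |\mathbf b|\le C|\nabla\cU|\le C\big(1+|x|^{1+\sigma}\big).
\]
The last function belongs to $L^{q'}_{\rm loc}$ for some $q'>\max\{N,2\}$. By the strong maximum principle \cite{AS}, $d$ vanishes in a backward neighborhood of that point. Zeros of $d$ thus propagate along paths in $\Omega$ on which time decreases. Since $d(0)\not\equiv0$, we conclude that
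\begin{equation}\label{strict}
u_\infty<\cU\qquad\text{in }\Omega\cap\{0<t\le2\}.
\end{equation}

\noindent\textbf{Step 3. Improving the shift.} We use a barrier in the spirit of \cite{FM}. Put $s_j:=s(t_j+1)$, so that $s_j\to0$. For $t\in[1,2]$, set
\[
W(t,x):=\lambda(t)\,\cU(\phi(t),x),\qquad \lambda(t):=1-K\epsilon e^{-C_1(t-1)},\qquad \phi(t):=1+s_j+\epsilon+\int_1^t\lambda^{m-1}(t')\,dt',
\]
where $K\epsilon\le1/2$ and $s_j+\epsilon\le1$. Then
\[
\cL W=\frac{C_1(1-\lambda)}{\lambda}W+\lambda^{m-p}|x|^\sigma W^p.
\]
For $|x|\ge\xi_0$, the quantity $|x|^\sigma W^{p-1}$ is bounded independently of the parameters, and $1-\lambda^{m-p}\le C(1-\lambda)$. We may thus fix $C_1$, independently of $K$, $\epsilon$ and $j$, such that $\cL W\ge|x|^\sigma W^p$ there. Since $1-\lambda^{m-1}\ge c(1-\lambda)$, we may next fix $K$ so large that $\phi(2)\le2+s_j-2\epsilon$.

By \eqref{front}, there is $\xi_1<\xi_0$ such that $\partial_t\cU\ge2K\cU$ for $\xi_1\le|x|e^{-\beta t}<\xi_0$. Fix $r\in(\xi_1e^\beta,\xi_0e^\beta)$. If $s_j+\epsilon$ is small and $|x|\ge r$, then
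\[
W(1,x)\ge(1-K\epsilon)e^{2K\epsilon}\,\cU(1+s_j,x)\ge\cU(1+s_j,x)\ge u_j(1,x).
\]
The set $E:=\big(\{1\}\times\overline B(0,r)\big)\cup\big([1,2]\times\overline B(0,\xi_0)\big)$ is a compact subset of $\Omega$. On it, $W\to\cU$ and $u_j\to u_\infty$ uniformly as $\epsilon\to0$ and $j\to\infty$. By \eqref{strict}, we can fix a small $\epsilon>0$ such that $u_j^p\le\lambda^{m-p}W^p$ on $E$ for all large $j$.

Consequently, $u_j(1)\le W(1)$ in $\RN$. Moreover, $\cL u_j\le\cL W$ for $|x|\le\xi_0$, while $\cL u_j-\cL W\le C(u_j-W)_+$ for $|x|>\xi_0$. Lemma~\ref{lem.basic} gives $u_j(2)\le W(2)\le\cU(\phi(2))$. Hence $s(t_j+2)\le s_j-2\epsilon<0$ for large $j$, which contradicts $s(t)\ge s_\infty=0$.
\end{proof}

\end{document}
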